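\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[The exact hull of polyharmonic functions]{The exact hull of polyharmonic functions\\ of infinite order and positive type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every domain $G\subset\R^d$ and every $\tau\ge0$ we determine the paths in $\C^d$ along which all polyharmonic functions of infinite order and type $\tau$ on $G$ can be continued analytically. These paths define an explicit Riemann domain, which is the domain of existence of one such function. For the annular region $r_0<|x|<r_1$, Kounchev and Render proved an extension to the cut Lie annulus and a Laurent decomposition when $\tau<1/(2r_1)$. We show that the extension holds if and only if $\tau\le1/\sqrt{r_0^2+r_1^2}$, and the decomposition if and only if $\tau\le1/(r_0+r_1)$. We also find the optimal radius of convergence for the expansions of the Fourier-Laplace coefficients.
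\end{abstract}
\maketitle

\section{Introduction}

Let $G\subset\R^d$, $d\ge2$, be a domain, let $0\le\tau<\infty$, and write
\[
T:=1/\tau\in(0,\infty].
\]
A function $f\in C^\infty(G)$ is called \emph{polyharmonic of infinite order and type $\tau$} if
\begin{equation}\label{norms}
\|f\|_{K,S}:=\sup_{p\ge0}\frac{S^{2p}}{(2p)!}\max_K|\Delta^pf|<\infty
\end{equation}
for all compact $K\subset G$ and all $0<S<T$. We denote the space of these functions by $\cP_\tau(G)$. Its elements are real-analytic, and the question studied here is how far they extend into $\C^d$.

For $\tau=0$ the answer is classical. Put $q(z)=z_1^2+\dots+z_d^2$ and $G^c=\R^d\setminus G$. The \emph{harmonicity hull} of $G$ is the component containing $G$ of the set of all $z\in\C^d$ with $q(z-\xi)\ne0$ for every $\xi\in G^c$. Functions of type $0$ can be continued along all paths in this hull, and they have single-valued extensions to a subdomain called its kernel. The theory goes back to Aronszajn \cite{Ar} and Lelong \cite{Le} and is presented in \cite{ACL} and \cite{Av}. See also \cite{Si} and \cite{Ja} for harmonic functions, and \cite{Ki} and \cite{Eb} for other elliptic equations.

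Kounchev and Render \cite{KR} treated positive type on the annular region
\[
A=A(r_0,r_1)=\{x\in\R^d;\ r_0<|x|<r_1\},\qquad 0\le r_0<r_1\le\infty .
\]
With $L_\pm(z)^2=|z|^2\pm\sqrt{|z|^4-|q(z)|^2}$, the harmonicity hull of $A$ is the \emph{Lie annulus}
\[
\widetilde A=\widetilde A(r_0,r_1)=\{z\in\C^d;\ r_0<L_-(z)\le L_+(z)<r_1\}.
\]
Their extension theorem \cite[Theorems 25 and 26]{KR} states that for $\tau<1/(2r_1)$ each $f\in\cP_\tau(A)$ extends analytically to the \emph{cut Lie annulus}
\[
\Omega=\widetilde A\setminus q^{-1}((-\infty,0]).
\]
The extension has the form $f_1+q^{(2-d)/2}f_2$, with $f_1$ analytic on $\{L_+<r_1\}$ and $f_2$ analytic on $\widetilde A(r_0,T/2)$, the latter set being cut when $d$ is even. We know of no later improvement. We shall remove the restrictions on both the type and the domain, and find the exact extent of the continuation.

Some notation is needed. Let $\cR$ be $\C\setminus\{0\}$ if $d$ is odd, and the Riemann surface of the logarithm if $d$ is even. In both cases $\cR$ is a multiplicative group. Integer powers of $\rho\in\cR$ are regarded as complex numbers, so that $\rho\mapsto\rho^2$ is a covering of $\C\setminus\{0\}$. We identify $\cR_+=\{\rho\in\cR;\ |\arg\rho|<\pi/2\}$ with the right half-plane. For $w\notin(-\infty,0]$, the symbol $\sqrt w$ always means the root in $\cR_+$. Put
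\[
W(s)=\cR_+\cup\{\rho\in\cR;\ |\rho|<s\}.
\]
We call a path $\gamma:[0,1]\to\C^d$ with $\gamma(0)\in G$ \emph{admissible} if the following hold for all $t\in[0,1]$ and all $\xi\in G^c$:
\begin{itemize}
\item[(A1)] $|\im\gamma(t)|<T$;
\item[(A2)] $q(\gamma(t)-\xi)\ne0$;
\item[(A3)] $\rho_t(\xi)\in W(T)$, where $\rho_t(\xi)\in\cR$ is the square root of $q(\gamma(t)-\xi)$ which is continuous in $t$ and starts at $|\gamma(0)-\xi|$.
\end{itemize}
Thus the complexified distance to a point of $G^c$ may leave the right half-plane only while its modulus is less than $1/\tau$.

Our \textbf{first main result} (Theorem \ref{main}) is that \emph{all $f\in\cP_\tau(G)$ can be continued analytically along $\gamma$ if and only if $\gamma$ is admissible}. For $\tau=0$ conditions (A1) and (A3) are void, and this is the classical theorem. The admissible paths sweep out a Riemann domain $H_\tau(G)$, which is the domain of existence of a single function in $\cP_\tau(G)$ (Theorem \ref{existence}).

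Our \textbf{second main result} (Theorem \ref{annulus}) gives the sharp bounds for annular regions. All $f\in\cP_\tau(A)$ can be continued
\begin{align*}
&\text{to the kernel of }\widetilde A&&\text{if and only if}\quad\tau\le1\big/\sqrt{r_1^2-r_0^2},\\
&\text{to the cut Lie annulus }\Omega&&\text{if and only if}\quad\tau\le1\big/\sqrt{r_1^2+r_0^2},\\
&\text{along all paths in }\widetilde A&&\text{if and only if}\quad\tau\le1/(r_1+r_0).
\end{align*}
The last bound is also the exact condition for the Laurent decomposition, in which the radius $T/2$ improves to the optimal value $T-r_0$ (Theorem \ref{laurent}). In \cite[Theorem 23]{KR} the Fourier-Laplace coefficients are expanded in power series of radius at least $T/2$, for odd $d$ and $T>2r_0$. Theorem \ref{coeff} gives the optimal radius $T-r_0$, in all dimensions and in the optimal range $T>r_0$.

The proof starts from Green's formula with the fundamental solutions of all powers of $\Delta$. This idea is classical: it underlies the serio-integral representation in \cite{ACL}. For positive type, however, the resulting series is under control only where $|q(z-\xi)|<T^2$. The point is that (A1)--(A3) allow the region of integration to be placed inside this set, in a way that depends on $z$ and on the branch of the kernels. Necessity comes from explicit examples, and the essential ones have their singularities on non-principal sheets.

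Section 2 contains the kernels and the examples. In Section 3 we construct $H_\tau(G)$ and the extension, and in Section 4 we show that it is maximal. Sections 5, 6 and 7 treat annular regions, the Laurent decomposition and the Fourier-Laplace coefficients.

\section{Basic estimates and examples}

For $z=x+iy\in\C^d$ and $\xi\in\R^d$ we have
\[
q(z-\xi)=|x-\xi|^2-|y|^2+2i\,(x-\xi)\cdot y .
\]
Hence Lelong's sphere $\Sigma(z)=\{\xi\in\R^d;\ q(z-\xi)=0\}$ has center $x$ and radius $|y|$ and lies in the hyperplane through $x$ orthogonal to $y$. For $y=0$ it is the point $x$. Its convex hull is the disc $D(z)=\{\xi\in\R^d;\ q(z-\xi)\in(-\infty,0]\}$, and
\begin{equation}\label{disc}
|q(z-\xi)|\le|\im z|^2\qquad\text{for }\xi\in D(z).
\end{equation}
If $x'$ is the component of $x$ orthogonal to $y$, the extreme values of $|\xi|^2$ on $\Sigma(z)$ are $|z|^2\pm2|x'||y|$. Since $|z|^4-|q(z)|^2=4|x'|^2|y|^2$, we obtain the well-known formulas
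\begin{equation}\label{lie}
L_-(z)=\min_{\xi\in\Sigma(z)}|\xi|,\qquad L_+(z)=\max_{\xi\in\Sigma(z)}|\xi| .
\end{equation}
Note also that $L_+L_-=|q|$, that $|z|\le L_+(z)$, and that $L_\pm(\lambda z)=|\lambda|L_\pm(z)$ for $\lambda\in\C$.

We recall the fundamental solutions of the operators $\Delta^p$.

\begin{lemma}\label{kernels}
There are analytic functions $E_p(\rho)=\rho^{2p-d}(\alpha_p+\beta_p\log\rho)$ on $\cR$, $p\ge1$, with $\beta_p=0$ unless $d$ is even and $2p\ge d$, such that
\[
\Delta E_1(|x|)=\delta_0,\qquad\Delta E_{p+1}(|x|)=E_p(|x|)
\]
as distributions on $\R^d$. The sequence $(2p)!\,(|\alpha_p|+|\beta_p|)$ has at most polynomial growth.
\end{lemma}

\begin{proof}
Let $E_1$ be the Newtonian or logarithmic kernel. Put $\mu_p=2p(2p+2-d)$. Away from the origin the second equation amounts to
\begin{equation}\label{rec}
\beta_p=\mu_p\beta_{p+1},\qquad\alpha_p=\mu_p\alpha_{p+1}+(4p+2-d)\beta_{p+1}.
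\end{equation}
This determines $\alpha_{p+1}$ and $\beta_{p+1}$ unless $2p=d-2$. In that case $\beta_p=0$, and we take $\alpha_{p+1}=0$ and $\beta_{p+1}=\alpha_p/(d-2)$. No term supported at the origin appears, because $E_{p+1}(r)$ and $E_{p+1}'(r)$ are $o(r^{1-d})$ as $r\to0$. Finally, \eqref{rec} gives
\[
|\alpha_{p+1}|+|\beta_{p+1}|\le\frac{1+O(1/p)}{(2p+1)(2p+2)}\,(|\alpha_p|+|\beta_p|).\qedhere
\]
\end{proof}

Let
\[
\Lambda_n=\frac{d^2}{d\rho^2}+\frac{n-1}{\rho}\frac{d}{d\rho}
\]
be the radial part of the Laplacian in dimension $n$. The following examples are obtained from the one-dimensional function $1/(b+\rho)$ by the classical devices for changing the dimension in the radial wave equation.

\begin{proposition}\label{examples}
Let $n\ge2$ be an integer with the parity of $d$, and let $b\in\cR_+$. There is an analytic function $g=g_{n,b}$ on $W(|b|)$ with the following properties.
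\begin{itemize}
\item[(i)] On each compact subset of $(0,\infty)$ we have $|\Lambda_n^pg(r)|\le C\,(2p+n)!\,|b+r|^{-2p}$, with $C$ independent of $p$.
\item[(ii)] If $c\in\cR$, $c^2=b^2$ and $c\ne b$, then $|g(\rho)|\to\infty$ as $\rho\to c$ in $W(|b|)$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\cD=\rho^{-1}d/d\rho$. Then $\Lambda_n=\rho^2\cD^2+n\cD$, and so $\Lambda_{n+2}\cD=\cD\Lambda_n$. For $n=2m+1$ take $g=\cD^m(b+\rho)^{-1}$. Then $\Lambda_n^pg=(2p)!\,\cD^m(b+\rho)^{-2p-1}$, and $g$ has a pole at $-b$. This gives (i) and (ii).

For $n=2m+2$ take $g=\cD^mh$, where
\[
h(\rho)=\int_0^\infty\frac{ds}{b+\rho\cosh s},\qquad\rho\in\cR_+ .
\]
For $\varphi(u)=(b+u)^{-j}$ with $j\ge1$, and for $r>0$, we have
\[
\Lambda_2\bigl[\varphi(r\cosh s)\bigr]=\varphi''(r\cosh s)+\frac1r\frac{\partial}{\partial s}\bigl[\varphi'(r\cosh s)\sinh s\bigr],
\]
and the last term has integral zero over $(0,\infty)$. Therefore
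\[
\Lambda_n^pg(r)=(2p)!\ \cD^m\int_0^\infty(b+r\cosh s)^{-2p-1}\,ds .
\]
Since $|b+r\cosh s|\ge\max\{|b+r|,\,r\cosh s\}$, differentiation under the integral sign gives (i).

The formula $\int_0^\infty(\cosh a+\cosh s)^{-1}ds=a/\sinh a$ shows that
\[
h(\rho)=\frac{\log(1+v)-\log(\rho/b)}{bv},\qquad v=\sqrt{1-\rho^2/b^2},
\]
for real $0<\rho<b$. By the identity theorem this holds for all $b,\rho\in\cR_+$ with $|\rho|<|b|$. The right-hand side is analytic on $\{\rho\in\cR;\ |\rho|<|b|\}$, so $h$ extends to $W(|b|)$. In (ii) we have $c=be^{i\pi\nu}$ with an integer $\nu\ne0$. Near $c$,
\[
h(\rho)=\frac{1}{2bv}\log\frac{1+v}{1-v}-\frac{i\pi\nu}{bv}.
\]
The first term is a power series in $v^2$ and thus analytic at $c$. Since $\cD v^{-j}=jb^{-2}v^{-j-2}$, the function $g$ differs near $c$ from a non-zero multiple of $v^{-2m-1}$ by a bounded function. This proves (ii).
\end{proof}

\section{Green's formula with branched kernels}

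\subsection{The hull of type $\tau$}

A \emph{root for $z$} on a set $F\subset\R^d$ is a continuous map $\rho:F\to\cR$ with $\rho(\xi)^2=q(z-\xi)$. We call it a \emph{$\tau$-root} if its values lie in $W(T)$, and lie in $\cR_+$ outside some bounded set.

If $\rho$ is a root for $z$ on a closed set $F$, then $|q(z-\xi)|\ge c(1+|\xi|)^2$ on $F$ for some $c>0$. So $q(w-\xi)/q(z-\xi)\to1$ uniformly on $F$ as $w\to z$, and for $w$ near $z$ the formula
\[
\rho[w](\xi):=\rho(\xi)\sqrt{q(w-\xi)/q(z-\xi)}
\]
defines a root for $w$ on $F$.

\begin{lemma}\label{stable}
If $\rho$ is a $\tau$-root for $z$ on a closed set $F$, then $\rho[w]$ is a $\tau$-root for $w$ on $F$ for all $w$ near $z$.
\end{lemma}

\begin{proof}
For $\xi\in F$ outside a large ball we have $\rho(\xi)\in\cR_+$ and $\re q(z-\xi)>0$. There $|\arg\rho(\xi)|<\pi/4$, and so $\rho[w](\xi)\in\cR_+$. The rest of $F$ is compact, and $W(T)$ is open.
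\end{proof}

Let $X_\tau(G)$ be the set of pairs $(z,\rho)$ such that $|\im z|<T$ and $\rho$ is a $\tau$-root for $z$ on $G^c$. By Lemma \ref{stable}, each pair lies on a sheet $\{(w,\rho[w]);\ |w-z|<\varepsilon\}$ in $X_\tau(G)$. By uniqueness of continuous square roots, two sheets over the same ball are equal or disjoint. The sheets therefore make $X_\tau(G)$ a Hausdorff space on which $(z,\rho)\mapsto z$ is a local homeomorphism. We embed $G$ by $x\mapsto(x,|x-\cdot|)$ and define the \emph{hull of type $\tau$}, denoted by $H_\tau(G)$, as the component of $X_\tau(G)$ containing $G$. It is a Riemann domain over $\C^d$.

\begin{lemma}\label{lift}
A path $\gamma$ with $\gamma(0)\in G$ lifts to a path in $H_\tau(G)$ starting in $G$ if and only if it is admissible. The lift is $t\mapsto(\gamma(t),\rho_t)$.
\end{lemma}

\begin{proof}
Necessity is clear, since $\rho(\xi)$ depends continuously on $(z,\rho)$. Let $\gamma$ be admissible. By the homotopy lifting property, $\rho_t(\xi)$ is continuous on $[0,1]\times G^c$. For large $|\xi|$ we have $\re q(\gamma(t)-\xi)>0$ for all $t$, so $\rho_t(\xi)$ stays in $\cR_+$. Thus $\rho_t$ is a $\tau$-root. The lift is continuous because $\rho_s=\rho_t[\gamma(s)]$ for $s$ near $t$.
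\end{proof}

Our integrals will be taken over compact subsets of the open set
\[
U(z)=\{\xi\in G;\ |q(z-\xi)|<T^2\}.
\]
The next lemma is the step in which (A1) and (A3) are used.

\begin{lemma}\label{extend}
Let $(z,\rho)\in X_\tau(G)$. There is an open set $V$, relatively compact in $U(z)$, such that $\rho$ extends to a $\tau$-root for $z$ on $\R^d\setminus V$. Any two such extensions agree outside a compact subset of $U(z)$.
\end{lemma}

\begin{proof}
Choose $M>L_+(z)$ such that $\rho(\xi)\in\cR_+$ for all $\xi\in G^c$ with $|\xi|\ge M$. The closed set
\[
F=\{\xi\in\R^d;\ |\xi|\ge M\ \text{ or }\ |q(z-\xi)|\ge T^2\}
\]
does not meet $D(z)$, by \eqref{disc} and \eqref{lie}. Hence $\sqrt{q(z-\xi)}$ is continuous on $F$. It agrees with $\rho$ on $F\cap G^c$, because $\rho$ takes values in $\cR_+$ there. We thus obtain a $\tau$-root on $F\cup G^c$.

Apply Tietze's theorem to this root if $d$ is odd, and to its logarithm if $d$ is even. This gives a continuous $\cR$-valued extension $\eta$ to a neighborhood of $F\cup G^c$. On a smaller open neighborhood $N$, the function $\eta\sqrt{q(z-\cdot)/\eta^2}$ is a $\tau$-root extending $\rho$. The set $\R^d\setminus N$ is a compact subset of $U(z)$, and we take for $V$ a small neighborhood of it.

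Now consider two extensions, defined outside $V_1$ and $V_2$. The points outside $\overline{V_1}\cup\overline{V_2}$ at which they agree form an open set. This set contains $G^c$. It also contains all large $\xi$ and all $\xi$ with $|q(z-\xi)|\ge T^2$, since both roots lie in $\cR_+$ at such points. So its complement is a compact subset of $U(z)$.
\end{proof}

\subsection{The extension formula}

Fix $f\in\cP_\tau(G)$. Suppose that $\chi\in C^\infty(\R^d)$, that $K=\supp\nabla\chi$ is a compact subset of $U(z)$, and that $\rho$ is a root for $z$ on a neighborhood of $K$. With $e_p=E_p\circ\rho$ we define
\begin{equation}\label{I}
I(z,\rho,\chi)=-\sum_{p=0}^\infty\int_K\Delta^pf\,\bigl(2\nabla\chi\cdot\nabla e_{p+1}+e_{p+1}\Delta\chi\bigr)\,d\xi .
\end{equation}

\begin{lemma}\label{green}
\textup{(i)} The function $w\mapsto I(w,\rho[w],\chi)$ is defined and analytic on a neighborhood of $z$, and is bounded there by $C\|f\|_{K,S}$. The neighborhood and the constants $C$ and $S<T$ do not depend on $f$.

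\textup{(ii)} If $\chi\in C_c^\infty(U(z))$ and $\rho$ is a root for $z$ on a neighborhood of $\supp\chi$, then $I(z,\rho,\chi)=0$.

\textup{(iii)} If $x\in G$ and $\chi\in C_c^\infty(U(x))$ equals $1$ near $x$, then $I(x,|x-\cdot|,\chi)=f(x)$.
\end{lemma}

\begin{proof}
A root on an open set is smooth, with $\nabla\rho=(\xi-z)\rho^{-1}$. Choose $S_1<S<T$ with $|\rho|<S_1$ on $K$. For $w$ near $z$, the values of $\rho[w]$ on $K$ lie in a fixed compact subset of $\{\rho\in\cR;\ |\rho|<S_1\}$. Lemma \ref{kernels} gives $|e_p|+|\nabla e_p|\le CS_1^{2p}/(2p)!$ on $K$, uniformly in $w$. The terms of \eqref{I} are thus analytic in $w$ and bounded by $C'\|f\|_{K,S}(S_1/S)^{2p}$. This proves (i).

For analytic $g$ we have $\Delta(g\circ\rho)=(\Lambda_dg)\circ\rho$. Hence in (ii), $\Delta e_1=0$ and $\Delta e_{p+1}=e_p$. The bracket in \eqref{I} equals $\Delta(\chi e_{p+1})-\chi\Delta e_{p+1}$. Integration by parts gives
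\[
I(z,\rho,\chi)=\sum_{p=0}^\infty(J_p-J_{p+1}),\qquad J_0=0,\quad J_p=\int\chi\,e_p\,\Delta^pf\,d\xi\quad(p\ge1).
\]
The estimate used for (i), applied on $\supp\chi$, shows that $J_p\to0$. This proves (ii).

In (iii) the same computation is valid in the sense of distributions. Now $\Delta e_1=\delta_x$, so $J_0=f(x)$. For $2p>d$ the functions $e_p$ are bounded on $\supp\chi$ by $CS_1^{2p}/(2p)!$ with some $S_1<T$, and again $J_p\to0$.
\end{proof}

\begin{theorem}\label{formula}
Let $f\in\cP_\tau(G)$. For $(z,\rho)\in H_\tau(G)$, extend $\rho$ to $\R^d\setminus V$ as in Lemma \ref{extend}, and choose $\chi\in C_c^\infty(U(z))$ equal to $1$ near $\overline V$. Then
\[
\widehat f(z,\rho):=I(z,\rho,\chi)
\]
does not depend on these choices and is an analytic extension of $f$ to $H_\tau(G)$. The map $f\mapsto\widehat f$ is continuous for the seminorms \eqref{norms} and the topology of compact convergence.
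\end{theorem}

\begin{proof}
Let $(\rho_j,V_j,\chi_j)$, $j=1,2$, be two choices. By Lemma \ref{extend}, there is a compact subset of $U(z)$ which contains $\overline{V_1}\cup\overline{V_2}$ and outside which $\rho_1=\rho_2$. Let $\chi_3\in C_c^\infty(U(z))$ equal $1$ near this set. Then $\chi_j-\chi_3\in C_c^\infty(U(z)\setminus\overline{V_j})$, and Lemma \ref{green}(ii) gives
\[
I(z,\rho_1,\chi_1)=I(z,\rho_1,\chi_3)=I(z,\rho_2,\chi_3)=I(z,\rho_2,\chi_2).
\]

For $w$ near $z$ we have $\supp\chi\subset U(w)$, and $\rho[w]$ is a $\tau$-root on $\R^d\setminus V$ by Lemma \ref{stable}. Hence $\widehat f(w,\rho[w])=I(w,\rho[w],\chi)$ with the same $\chi$. Analyticity and continuity now follow from Lemma \ref{green}(i).

At $x\in G$ we may use the root $|x-\xi|$ and a small ball $V$ about $x$. Then $\widehat f(x)=f(x)$ by Lemma \ref{green}(iii).
\end{proof}

\section{Analytic extensions on arbitrary domains}

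We can now prove the first main result.

\begin{theorem}\label{main}
Let $G\subset\R^d$ be a domain, let $\tau\ge0$, and let $\gamma$ be a path in $\C^d$ starting in $G$. Every $f\in\cP_\tau(G)$ can be continued analytically along $\gamma$ if and only if $\gamma$ is admissible.
\end{theorem}

\begin{proof}
Sufficiency follows from Lemma \ref{lift} and Theorem \ref{formula}.

Suppose that $\gamma$ is not admissible. The set of $t$ for which $\gamma|_{[0,t]}$ lifts is an interval $[0,t_0)$ with $0<t_0\le1$, and one of (A1)--(A3) fails at $t_0$. It suffices to find $f\in\cP_\tau(G)$ with $|\widehat f(\gamma(t),\rho_t)|\to\infty$ as $t\uparrow t_0$. Note that for $\xi\in G^c$ and $g$ analytic on $W(T)$, the extension of $g(|x-\xi|)$ to $H_\tau(G)$ is $g(\rho(\xi))$.

1. Suppose that (A1) fails. Then $T<\infty$ and $\im\gamma(t_0)=T\omega$ with a unit vector $\omega$. Take $f(x)=1/(\omega\cdot(x-\gamma(t_0)))$. On $\R^d$ we have $|f|\le\tau$ and $\Delta^pf=(2p)!f^{2p+1}$, so $f\in\cP_\tau(G)$. This function is analytic for $|\im z|<T$ and has a pole at $\gamma(t_0)$.

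2. Suppose that (A2) fails for some $\xi$. Then $|\rho_t(\xi)|\to0$, and we take the harmonic function $f(x)=E_1(|x-\xi|)$.

3. Suppose that (A1) and (A2) hold and (A3) fails for some $\xi$. Then $T<\infty$, and $c=\rho_{t_0}(\xi)$ is a boundary point of $W(T)$. In particular $c\notin\cR_+$ and $|c|\ge T$. By (A1) and \eqref{disc}, $c^2\notin(-\infty,0]$. So $c$ is not in the closure of $\cR_+$, and therefore $|c|=T$. Put $b=\sqrt{c^2}$, which is different from $c$, and take $f(x)=g_{d,b}(|x-\xi|)$. Since $|b+r|\ge T$ for $r>0$, Proposition \ref{examples}(i) shows that $f\in\cP_\tau(G)$. By part (ii), $|g_{d,b}(\rho_t(\xi))|\to\infty$.
\end{proof}

One function is enough to rule out all non-admissible paths.

\begin{theorem}\label{existence}
There is $f\in\cP_\tau(G)$ whose domain of existence is $H_\tau(G)$. That is, $f$ can be continued only along admissible paths, and $\widehat f$ has different germs at different points of $H_\tau(G)$ over the same point of $\C^d$.
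\end{theorem}

\begin{proof}
We use the customary category argument. By elliptic regularity, the seminorms \eqref{norms} make $\cP_\tau(G)$ a Fr\'echet space. Let $Z$ be the set of points of $H_\tau(G)$ over $(\mathbb Q+i\mathbb Q)^d$. It is countable by the Poincar\'e--Volterra theorem.

Let $P\in Z$ lie over $z$, and let $\varepsilon>0$ be rational. Call $(P,\varepsilon)$ \emph{obstructed} if some path from $z$ in the ball $B(z,\varepsilon)\subset\C^d$ has no lift starting at $P$. For such a pair and $M\in\mathbb N$, consider the set of $f$ for which the germ of $\widehat f$ at $P$ extends to an analytic function on $B(z,\varepsilon)$ bounded by $M$. This set is closed, by Theorem \ref{formula} and Montel's theorem. It lies in a proper linear subspace, by Theorem \ref{main}. So it is nowhere dense.

For different points $(z,\rho),(z,\rho')\in Z$, the functions $f$ for which $\widehat f$ has equal germs at the two points form a closed subspace. It is proper: choose $\xi\in G^c$ with $\rho(\xi)\ne\rho'(\xi)$, and use $|x-\xi|$ for odd $d$ and $\log|x-\xi|$ for even $d$. These functions are polyharmonic of finite order on $G$.

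By Baire's theorem, some $f$ lies outside these countably many sets. Its germs separate the points over each rational point, and hence over every point. Suppose that $f$ can be continued along a non-admissible path $\gamma$, and let $t_0$ be as in the preceding proof. The germ obtained at $t_0$ is analytic and bounded on $B(\gamma(t_0),2\varepsilon)$ for some rational $\varepsilon$. Take $t<t_0$ with $\gamma([t,t_0])\subset B(\gamma(t_0),\varepsilon/2)$, and take $P\in Z$ close to $(\gamma(t),\rho_t)$. Then $(P,\varepsilon)$ is obstructed, but the germ at $P$ has a bounded extension to the corresponding ball. This contradicts the choice of $f$.
\end{proof}

By the \emph{kernel} of the harmonicity hull we mean $N(G)=\{z\in\C^d;\ D(z)\subset G\}$ (cf.\ \cite{Av}). Part (ii) below carries the bound $1/(2r_1)$ of \cite{KR} over to all bounded domains.

\begin{corollary}\label{kernel}
\textup{(i)} Every $f\in\cP_\tau(G)$ extends analytically to $\{z\in N(G);\ |\im z|<T\}$. All of them extend to $N(G)$ if and only if $|\im z|<T$ on $N(G)$.

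\textup{(ii)} If $G$ is bounded and $\tau\le1/\operatorname{diam}G$, then every $f\in\cP_\tau(G)$ can be continued along all paths from $G$ in the harmonicity hull.
\end{corollary}

\begin{proof}
(i) If $x+iy\in N(G)$, then $x+ity\in N(G)$ for $0\le t\le1$. So the given set is connected, and $z\mapsto(z,\sqrt{q(z-\cdot)})$ embeds it in $H_\tau(G)$. Necessity of the condition follows from (A1).

(ii) Along such a path $\Sigma(z)\subset G$, which gives (A1) and (A2). If $\xi\in G^c$ lies outside the convex hull of $G$, it never belongs to $D(z)$, so $\rho_t(\xi)$ stays in $\cR_+$. If $\xi$ lies in the convex hull, which is open, then
\[
|q(z-\xi)|\le L_+(z-\xi)^2=\max_{\eta\in\Sigma(z)}|\eta-\xi|^2<(\operatorname{diam}G)^2\le T^2.\qedhere
\]
\end{proof}

\section{Analytic extensions on annular regions}

From now on $G=A=A(r_0,r_1)$, and $1/\infty$ means $0$. By \eqref{lie}, condition (A2) says that the path stays in $\widetilde A$. To check (A3) we need the following estimates.

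\begin{lemma}\label{geometry}
Let $z\in\C^d$ and $\xi\in\R^d$.
\begin{itemize}
\item[(i)] $|q(z-\xi)|\le(L_+(z)+|\xi|)^2$.
\item[(ii)] If $|\xi|<L_-(z)$, then $q(z-\xi)/q(z)\notin(-\infty,0]$.
\item[(iii)] If $|\xi|<L_-(z)$ and the segment $[0,\xi]$ meets $D(z)$, then $|q(z-\xi)|\le L_+(z)^2+|\xi|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\xi=s\omega$ with $s\ge0$ and $\omega\in\Sph$, and factor $q(z-\lambda\omega)=(\lambda-\lambda_1)(\lambda-\lambda_2)$. If $\lambda_j=|\lambda_j|e^{i\theta}$, then $|\lambda_j|\omega\in\Sigma(e^{-i\theta}z)$. So \eqref{lie} gives
\[
L_-(z)\le|\lambda_j|\le L:=L_+(z),
\]
and (i) follows. The quotient in (ii) is $(1-s/\lambda_1)(1-s/\lambda_2)$, a product of two numbers with positive real part.

In (iii) there is $s_0\in[0,s]$ with $(\lambda_1-s_0)(\lambda_2-s_0)<0$. Put $\kappa(u)=\re u/|u|$. Then $\kappa(\lambda_1-s_0)+\kappa(\lambda_2-s_0)=0$. Translation to the right does not decrease $\kappa$, so $\kappa(\lambda_1)+\kappa(\lambda_2)\ge0$. Since $s\le|\lambda_j|\le L$,
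\[
|s-\lambda_j|^2=s^2+|\lambda_j|^2-2s|\lambda_j|\kappa(\lambda_j)\le s^2+L^2-2sL\kappa(\lambda_j).
\]
Hence $|q(z-\xi)|\le\frac12(|s-\lambda_1|^2+|s-\lambda_2|^2)\le s^2+L^2$.
\end{proof}

For $|\xi|<L_-(z)$ we can thus define $\sigma(z,\xi)=\sqrt{q(z-\xi)/q(z)}$. Consider the covering
\[
\widehat A=\widehat A(r_0,r_1)=\{(z,\zeta)\in\widetilde A\times\cR;\ \zeta^2=q(z)\}
\]
of the Lie annulus. We identify $\Omega$ with the part where $\zeta\in\cR_+$. Both $\widehat A$ and $\Omega$ are connected. Indeed, multiplication of $(z,\zeta)$ by $e^{i\theta}$ moves it to a point with $\zeta>0$. At such a point $x\perp y$ and $L_\pm(z)=|x|\pm|y|$, and shrinking $y$ to $0$ leads into $A$.

Let $\gamma$ be a path in $\widetilde A$ starting in $A$, with lift $(\gamma(t),\zeta(t))$ to $\widehat A$. Points with $|\xi|\ge r_1$ never lie in $D(\gamma(t))$, so for them $\rho_t(\xi)\in\cR_+$. For $|\xi|\le r_0$ we have $\rho_t(\xi)=\zeta(t)\sigma(\gamma(t),\xi)$. By Lemma \ref{lift}, for every $\tau$ the hull $H_\tau(A)$ is therefore the component containing $A$ of
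\begin{equation}\label{hullA}
\{(z,\zeta)\in\widehat A;\ |\im z|<T\text{ and }\zeta\sigma(z,\xi)\in W(T)\text{ for }|\xi|\le r_0\}.
\end{equation}

\begin{theorem}\label{annulus}
Let $d\ge2$, $0\le r_0<r_1\le\infty$ and $\tau\ge0$.
\begin{itemize}
\item[(i)] All $f\in\cP_\tau(A)$ extend analytically to the kernel $N(A)$ if and only if $\tau\le1/\sqrt{r_1^2-r_0^2}$.
\item[(ii)] All $f\in\cP_\tau(A)$ extend analytically to $\Omega$ if and only if $\tau\le1/\sqrt{r_1^2+r_0^2}$.
\item[(iii)] All $f\in\cP_\tau(A)$ can be continued along all paths from $A$ in $\widetilde A$ if and only if $\tau\le1/(r_1+r_0)$. In this case $H_\tau(A)=\widehat A$.
\end{itemize}
\end{theorem}

\begin{proof}
1. A disc $D(z)\subset A$ is strictly separated from the ball $|\xi|\le r_0$ by a hyperplane. So it lies in a cap $\{|\xi|<r_1,\ \xi\cdot\omega>r_0\}$ with $\omega\in\Sph$, and its radius $|\im z|$ is less than $\sqrt{r_1^2-r_0^2}$. Every smaller radius occurs. Thus (i) follows from Corollary \ref{kernel}.

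2. We prove sufficiency in (ii) and (iii). In both cases $|\im z|\le L_+(z)<r_1\le T$ on $\widetilde A$. Let $|\xi|\le r_0$. If $T\ge r_1+r_0$, Lemma \ref{geometry}(i) gives $|\zeta\sigma(z,\xi)|<T$, so \eqref{hullA} is all of $\widehat A$.

Now let $T^2\ge r_1^2+r_0^2$ and $\zeta\in\cR_+$. If $[0,\xi]$ misses $D(z)$, the root $\zeta\sigma(z,\cdot)$ stays in $\cR_+$ along this segment. Otherwise $|\zeta\sigma(z,\xi)|<T$ by Lemma \ref{geometry}(iii). So \eqref{hullA} contains the connected set $\Omega$.

3. For necessity, apply Theorem \ref{main} to the path $\theta\mapsto re^{i\theta}\omega$, where $r_0<r<r_1$ and $\omega\in\Sph$, and to the point $\xi=r_0\omega$. The corresponding root lies over the complex number $re^{i\theta}-r_0$. In case (iii) we may go up to $\theta=\pi$, where (A3) gives $r+r_0<T$.

In case (ii) we may use all $\theta\in[0,\pi/2)$. If $r_0>0$, the number $re^{i\theta}-r_0$ has negative real part for $\theta$ near $\pi/2$, and (A3) gives $r^2+r_0^2\le T^2$ in the limit. If $r_0=0$, the same inequality follows from (A1). Finally let $r\uparrow r_1$.
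\end{proof}

In \cite{KR} the extension is constructed from the Fourier-Laplace series. This construction remains valid on the whole hull. Let $Y_{k,l}$ be a basis of the homogeneous harmonic polynomials of degree $k$ which is orthonormal on $\Sph$, and put
\[
f_{k,l}(r)=\int_{\Sph}f(r\omega)\overline{Y_{k,l}(\omega)}\,d\omega,\qquad
(\Pi_kf)(r\omega)=\sum_lf_{k,l}(r)Y_{k,l}(\omega).
\]

\begin{proposition}
For every $\tau\ge0$ and $f\in\cP_\tau(A)$, the series $\sum_k\widehat{\Pi_kf}$ converges absolutely and compactly to $\widehat f$ on $H_\tau(A)$.
\end{proposition}

\begin{proof}
Let $K$ and $K'$ be closed shells about $0$ in $A$, with $K$ in the interior of $K'$. The decay of spherical harmonic expansions of smooth functions and interior elliptic estimates give $C$ and $m$ such that
\[
\max_K|\Pi_ku|\le C(1+k)^{-2}\sum_{j=0}^m\max_{K'}|\Delta^ju|\qquad\text{for }u\in C^\infty(A).
\]
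Take $u=\Delta^pf$. Since $\Pi_k$ commutes with $\Delta$, we obtain $\|\Pi_kf\|_{K,S}\le C'(1+k)^{-2}\|f\|_{K',S'}$ for $S<S'<T$. So $\sum_k\Pi_kf$ converges absolutely to $f$ in $\cP_\tau(A)$, and Theorem \ref{formula} applies.
\end{proof}

\section{The Laurent decomposition}

We shall use Hua's inequality (see \cite[p.~115]{Av} or \cite{Si}): a homogeneous polynomial $P$ of degree $m$ satisfies
\begin{equation}\label{hua}
|P(z)|\le L_+(z)^m\max_{\Sph}|P|\qquad\text{for }z\in\C^d.
\end{equation}

\begin{theorem}\label{laurent}
Let $\tau\le1/(r_0+r_1)$ and $R=T-r_0$. For each $f\in\cP_\tau(A)$ there are analytic functions $f_1$ on $\{L_+<r_1\}$, $f_2$ on $\widetilde A(r_0,R)$ and $f_3$ on $\{L_+<R\}$ such that
\[
\widehat f(z,\zeta)=f_1(z)+\zeta^{2-d}f_2(z)+f_3(z)\log\zeta\qquad\text{on }\widehat A,
\]
where the last term is absent for odd $d$. Neither the bound on $\tau$ nor the radius $R$ can be increased.
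\end{theorem}

\begin{proof}
1. For $r_0<a<\min\{r_1,T/2\}$, let $\chi_a\in C^\infty(\R^d)$ vanish near $\{|\xi|\le r_0\}$ and equal $1$ near $\{|\xi|\ge a\}$. By Lemmas \ref{geometry} and \ref{green}(i), the function
\[
\Phi(z,\zeta)=I\bigl(z,\zeta\sigma(z,\cdot),\chi_a\bigr)
\]
is analytic on $\widehat A(a,T-a)$. By Lemma \ref{green}(ii) it does not depend on $a$ or $\chi_a$. Letting $a\downarrow r_0$, we obtain an analytic function on $\widehat A(r_0,R)$. Its kernels are
\[
E_p(\zeta\sigma)=\zeta^{2-d}q(z)^{p-1}E_p(\sigma)+e_p^*\log\zeta,\qquad e_p^*=\beta_p\,q(z-\xi)^{p-d/2}.
\]
The $e_p^*$ are polynomials, and they vanish for odd $d$. Let $f_3$ be the series \eqref{I} with $\chi=\chi_a$ and with $e_p^*$ in place of $e_p$. By Lemmas \ref{kernels} and \ref{geometry}(i), it converges compactly for $L_+(z)<T-a$. By \eqref{rec}, $\Delta e_{p+1}^*=e_p^*$, and clearly $\Delta e_1^*=0$. So the proof of Lemma \ref{green}(ii) shows that $f_3$ is independent of $a$ as well. Hence $\Phi=\zeta^{2-d}f_2+f_3\log\zeta$, with $f_2$ and $f_3$ as stated.

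2. It remains to study $f_1=\widehat f-\Phi$, which is analytic on $\widehat A$ because $R\ge r_1$. Choose $r_0<a<a'<a''<\min\{r_1,T/2\}$, and let $\psi\in C_c^\infty(\{|\xi|<a''\})$ equal $1$ near $\{|\xi|\le a'\}$. If $L_+(z)<a'$, then $\supp\nabla\psi$ lies in $U(z)$ and misses $D(z)$. So
\[
\Psi(z)=I\bigl(z,\sqrt{q(z-\cdot)},\psi\bigr)
\]
is analytic on $\{L_+<a'\}$. For $x\in A(a,a')$, Lemma \ref{green}(iii) with $\chi=\chi_a+\psi-1$ gives $f=\Phi+\Psi$ at $x$. Hence $f_1=\Psi$ on the connected set $\widehat A(r_0,a')$. It follows that $f_1(z,e^{i\pi}\zeta)=f_1(z,\zeta)$ there, and then on all of $\widehat A$.

Thus $f_1$ and $\Psi$ define one analytic function on $\widetilde A\cup\{L_+<a'\}$. This set contains all points $\lambda\omega$ with $|\lambda|<r_1$ and $\omega\in\Sph$. By Cauchy's estimates in $\lambda$, the homogeneous Taylor polynomials $P_m$ of $\Psi$ at $0$ satisfy $\max_{\Sph}|P_m|\le C_rr^{-m}$ for each $r<r_1$. By \eqref{hua}, the series $\sum P_m$ converges compactly on $\{L_+<r_1\}$, and it extends $f_1$.

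3. The decomposition implies that $f$ can be continued along all paths in $\widetilde A$. So the bound on $\tau$ is necessary by Theorem \ref{annulus}(iii).

For the radius, let $\tau>0$, $g=g_{d,R}$ and $f(x)=g(|x|)$. Since $R+r>T$ for $r>r_0$, we have $f\in\cP_\tau(A)$. Let $\omega\in\Sph$. In any decomposition of $f$, the difference $g(re^{i\pi})-g(r)$ equals $-2r^{2-d}f_2(r\omega)$ for odd $d$ and $i\pi f_3(r\omega)$ for even $d$. This holds for $r_0<r<r_1$, and hence for $r_0<r<R$. By Proposition \ref{examples}(ii), the difference is unbounded as $r\uparrow R$.
\end{proof}

\section{Analytic extensions of Fourier-Laplace coefficients}

For a single coefficient the outer radius plays no role. As in \cite{KR}, we use a generalized Taylor series. Ours is taken with respect to the Bessel operator, in the manner of Delsarte \cite{De}.

\begin{theorem}\label{coeff}
Let $T>r_0$, $R=T-r_0$ and $f\in\cP_\tau(A)$. Each coefficient $f_{k,l}$ extends to a real-analytic function on $(0,r_1)$. There are analytic functions $P$ and $Q$ on the disc $\{w\in\C;\ |w|<R^2\}$ such that, for $0<r<\min\{R,r_1\}$,
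\[
f_{k,l}(r)=\begin{cases}
r^kP(r^2)+r^{2-d-k}Q(r^2)&\text{if $d$ is odd},\\
r^kP(r^2)\log r+r^{2-d-k}Q(r^2)&\text{if $d$ is even}.
\end{cases}
\]
For every $d$, $k$ and $l$ the radius $R$ is optimal. If $T\le r_0$, such a representation can fail for every positive radius.
\end{theorem}

\begin{proof}
1. Put $n=d+2k$ and $g(r)=r^{-k}f_{k,l}(r)$. Then $g$ is real-analytic and $\Lambda_n^pg=r^{-k}(\Delta^pf)_{k,l}$. On a compact subinterval of $(r_0,r_1)$, the identity $(r^{n-1}u')'=r^{n-1}\Lambda_nu$ gives $\max|u'|\le C(\max|u|+\max|\Lambda_nu|)$. So for fixed $a$ with $r_0<a<\min\{r_1,T\}$ and every $S<T$,
\begin{equation}\label{data}
|\Lambda_n^pg(a)|+|(\Lambda_n^pg)'(a)|\le C_S\,(2p)!\,S^{-2p}.
\end{equation}

2. Let $u_0(\rho,\lambda)$ and $u_1(\rho,\lambda)$ be the solutions of $\Lambda_nu=\lambda u$ with Cauchy data $(1,0)$ and $(0,1)$ at $a$. They are analytic in $\rho$ on the surface of the logarithm and entire in $\lambda$. Write $u_j=\sum_p\lambda^pu_{j,p}(\rho)$. Then $\Lambda_nu_{j,0}=0$ and $\Lambda_nu_{j,p+1}=u_{j,p}$, and $u_{j,p}$ has zero Cauchy data at $a$ for $p\ge1$. Since $\Lambda_n^{p+1}u_{j,p}=0$ is an Euler equation, $u_{j,p}$ has the form
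\begin{equation}\label{form}
P(\rho^2)+\rho^{2-n}Q(\rho^2)\qquad\text{or}\qquad P(\rho^2)\log\rho+\rho^{2-n}Q(\rho^2)
\end{equation}
with polynomials $P$ and $Q$, according as $n$ is odd or even.

Suppose that $\rho$ is joined to $a$ by a path of length at most $\ell$ in $\{|\rho|\ge\varepsilon\}$. For $|\lambda|=\mu^2$ with $\mu\ge1$, Gronwall's inequality for $|u_j|+|u_j'|/\mu$ gives $|u_j(\rho,\lambda)|\le e^{(\mu+(n-1)/\varepsilon)\ell}$. Cauchy's estimate with $\mu=2p/\ell$ then yields
\[
|u_{j,p}(\rho)|\le e^{(n-1)\ell/\varepsilon}\Bigl(\frac{e\ell}{2p}\Bigr)^{2p}\qquad\text{for }2p\ge\ell.
\]
By \eqref{data} and Stirling's formula, the series
\[
g^*(\rho)=\sum_{p=0}^\infty\bigl[\Lambda_n^pg(a)\,u_{0,p}(\rho)+(\Lambda_n^pg)'(a)\,u_{1,p}(\rho)\bigr]
\]
converges compactly on the set of points which can be joined to $a$ by a path of length less than $T$. This set contains $(0,a]$. It also contains $\{|\rho|<T-a\}$, since a path may run towards the origin, turn on a small circle and run out again. All the functions $\Lambda_n^p(g^*-g)$ have zero Cauchy data at $a$. So all derivatives of $g^*-g$ vanish at $a$, and $g^*$ continues $g$.

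3. The partial sums $g_m$ of this series have the form \eqref{form}, with polynomials $P_m$ and $Q_m$. The difference $g_m(e^{i\pi}\rho)-g_m(\rho)$ is $-2\rho^{2-n}Q_m(\rho^2)$ for odd $n$ and $i\pi P_m(\rho^2)$ for even $n$. Hence both $P_m$ and $Q_m$ converge uniformly on each circle about $0$ of radius less than $(T-a)^2$. By the maximum principle they converge compactly in the disc of that radius. The same formulas show that the limits are determined by $g$, so they do not depend on $a$. Letting $a\downarrow r_0$ proves the representation.

4. For $\tau>0$ take $f(x)=g_{n,R}(|x|)Y_{k,l}(x)$. Then $\Delta^pf=(\Lambda_n^pg_{n,R})Y_{k,l}$, so $f\in\cP_\tau(A)$. Since $g_{n,R}$ is unbounded near $Re^{i\pi}$, the functions $P$ and $Q$ cannot both extend to a larger disc.

Finally let $T\le r_0$. By \cite[Theorem 2]{KR}, the function $|x|^{1/2}Y_{k,l}(x)$ belongs to $\cP_{1/r_0}(A)\subset\cP_\tau(A)$. Its coefficient $r^{k+1/2}$ has no representation of the stated form.
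\end{proof}

\end{document}
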